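\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nrm}[1]{[\![#1]\!]}
\newcommand{\step}[2]{\par\medskip\noindent
  \textit{\underline{Step #1:} #2}\par\nopagebreak\noindent\ignorespaces}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of the Blow-up Criterion for the Curve Diffusion Flow
with a Contact Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an open plane curve which moves by curve diffusion, meets a line at a
fixed angle $\alpha\in(0,\pi)$, and has no flux through its endpoints. Abels
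and Butz proved that the $L_2$-norm of its curvature tends to infinity if the
maximal time of existence $T_{max}$ is finite. We give a short proof of their
theorem, for the same class of solutions. The tangent angle satisfies a
semilinear equation with linear boundary conditions, which we solve by sine
series and one contraction argument. The proof also yields the rate
$\int\kappa^2\dd s\geq c(\alpha)(T_{max}-t)^{-1/4}$.
\end{abstract}

\noindent{\bf AMS-Classification:} 53E40, 35K35, 35K58, 35B44

\section{Introduction and Main Result}\label{intro}

An interface which changes its shape only because mass diffuses along it moves
by surface diffusion, a law that goes back to Mullins \cite{mullins}. For plane
curves it is called curve diffusion flow and reads
\begin{align}
V=-\partial_{ss}\kappa \qquad\text{on }\Gamma_t,\ t>0. \label{flow}
\end{align}
Here $s$ is arc length on the regular curve $\Gamma_t$. The normal velocity $V$
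and the curvature $\kappa$ refer to the normal $n$ obtained by turning the unit
tangent counterclockwise through a right angle. We study open curves whose
endpoints slide along a line. For a fixed $\alpha\in(0,\pi)$ and $t>0$ we require
\begin{align}
\partial\Gamma_t&\subset\R\times\{0\}, \label{line}\\
\measuredangle\big(n,(0,-1)^T\big)&=\pi-\alpha &&\text{at }\partial\Gamma_t,
\label{angle}\\
\partial_s\kappa&=0 &&\text{at }\partial\Gamma_t. \label{noflux}
\end{align}
For a regular curve $g$ of length $\mathcal{L}[g]$ we write
\[
K[g]:=\|\kappa[g]\|_{L_2(0,\mathcal{L}[g])}^2=\int\kappa^2\dd s .
\]
If a smooth closed curve evolves by \eqref{flow} with a finite maximal time
$T_{max}$, then $K$ grows at least like $(T_{max}-t)^{-1/4}$; see Dziuk, Kuwert,
and Sch\"atzle \cite{dks} and also Chou \cite{chou}. Abels and Butz \cite{ab}
showed that $K$ tends to infinity for \eqref{flow}--\eqref{noflux} as well. The
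purpose of this note is to give a simpler proof of their result. We use their
notion of solution; the function spaces are explained in Section~\ref{pre}.

\begin{definition}[Strong and Maximal Solutions]\label{strong}
Let $I:=(0,1)$ and $\mu\in(\frac78,1]$. Suppose that
$f_0\in W_2^{4(\mu-1/2)}(I;\R^2)$ is a regular curve satisfying \eqref{line}
and \eqref{angle}. A \textbf{strong solution} on $[0,T)$ with initial curve
$f_0$ is a map $f:[0,T)\times\bar I\to\R^2$ with these properties:
\begin{enumerate}
\item $f\in W^1_{2,\mu}((0,T');L_2(I;\R^2))\cap L_{2,\mu}((0,T');W^4_2(I;\R^2))$
whenever $0<T'<T$.
\item Every $f(t)$ is a regular curve, and \eqref{flow}--\eqref{noflux} hold.
\item $f(0)=f_0\circ\varphi$ for a regular $C^1$-reparametrization $\varphi$
of $\bar I$.
\end{enumerate}
The solution is \textbf{maximal}, and we write $T=T_{max}$, if no strong
solution with initial curve $f_0$ exists on a longer interval.
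\end{definition}

As usual in this class, $f$ is taken to be continuous in time with values in
$L_2$, and \eqref{flow} and \eqref{noflux} are understood for almost every $t$.

\begin{theorem}[Blow-up Criterion]\label{blowup}
There is a constant $c>0$, depending only on $\alpha$, such that every maximal
solution $f$ with $T_{max}<\infty$ satisfies
\begin{align}
T_{max}-t\geq c\,K[f(t)]^{-4}\qquad\text{for all }t\in(0,T_{max}). \label{rate}
\end{align}
In particular, $\|\kappa[f(t)]\|_{L_2(0,\mathcal{L}[f(t)])}\to\infty$ as
$t\to T_{max}$.
\end{theorem}

The last assertion is Theorem 1.2 of \cite{ab}. The rate \eqref{rate}, which
matches the one for closed curves, is not part of that theorem.

The argument for closed curves in \cite{dks} bounds all derivatives of the
curvature through integration by parts. For $\alpha\neq\frac\pi2$ the endpoints
have a tangential velocity, and this produces troublesome boundary terms. Abels
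and Butz therefore restart the flow shortly before $T_{max}$. They rely on
their existence theory \cite{abshort} for height functions over a reference
curve, a quasilinear problem with a nonlinear boundary condition, which is
solved in time weighted spaces of fractional order. They construct reference
curves by a sixth order parabolic equation, and they make the existence time
uniform by a length bound and two compactness arguments.

We keep their idea of restarting the flow, but we estimate the existence time
directly.

\begin{theorem}[Lower Bound for the Existence Time]\label{lifespan}
There is a constant $c>0$, depending only on $\alpha$, with the following
property. If $g\in W^4_2(I;\R^2)$ is a regular curve satisfying
\eqref{line}--\eqref{noflux} and $T:=c\,K[g]^{-4}$, then there is a strong
solution
\[
f\in W^1_2((0,T);L_2(I;\R^2))\cap L_2((0,T);W^4_2(I;\R^2))
\qquad\text{with } f(0)=g .
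\]
\end{theorem}

A strong solution satisfies the assumptions on $g$ at almost every time, and
this is enough for Theorem~\ref{blowup}. Hence the existence theorem for rough
initial curves, Theorem 1.3 of \cite{ab}, is neither used nor reproved here.

To prove Theorem~\ref{lifespan}, we parametrize with constant speed and take
the tangent angle $\theta$ as the unknown. Then \eqref{angle} and
\eqref{noflux} prescribe $\theta$ and $\theta_{xx}$ at the endpoints. After a
change of time the principal part of the equation is
$\partial_r+\partial_x^4$, so the linear problem is solved by a sine series.
The sliding of the endpoints enters only through the boundary values of
$\theta_{xxx}$ in a lower order term. This term is harmless, because the linear
solution operator maps $L_2$ to $C^3$ with the integrable singularity
$r^{-7/8}$. All constants are uniform for long curves, so no upper bound for
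the length is needed.

The individual techniques are known. The description of a moving curve by its
tangent angle and its length is familiar from Hou, Lowengrub, and Shelley
\cite{hls}. For second order flows with contact angles on a line, the reduction
to a semilinear equation, including the change of time, is due to Guo, Matano,
Shimojo, and Wu \cite{gmsw}; see Kagaya \cite[Section~2]{kagaya} for an account.
Our system \eqref{lambda}--\eqref{pde} is its fourth order analogue. Kagaya and
Kohsaka \cite{kk} used the tangent angle to study traveling waves of
\eqref{flow} with contact angles. Contractions in norms weighted by a power of
time come from Fujita and Kato \cite{fk}, and the passage from an existence time
to a blow-up rate goes back to Leray \cite{leray}. For curve diffusion and
related flows of curves which meet two lines at right angles, we refer to
Wheeler and Wheeler \cite{ww}, Cheng and Guo \cite{cg}, and the references
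given there.

Section~\ref{pre} fixes the notation and contains two elementary lemmas.
Theorem~\ref{lifespan} is proved in Section~\ref{const}, and
Theorem~\ref{blowup} is deduced from it in Section~\ref{main}.

\section{Preliminaries}\label{pre}

Throughout, $C$ denotes positive constants which depend at most on $\alpha$.

\subsection{Function Spaces}

For a Banach space $E$, we write $u\in L_{2,\mu}((0,T);E)$ if
$t^{1-\mu}u\in L_2((0,T);E)$, and $u\in W^1_{2,\mu}((0,T);E)$ if both $u$ and
$\partial_tu$ have this property. The weight matters only at $t=0$. For bounded
open intervals $J$ and $U$, and for scalar or vector valued functions, we set
$\E(J,U):=W^1_2(J;L_2(U))\cap L_2(J;W^4_2(U))$. We use the classical embedding
\begin{align}
\E(J,U)\hookrightarrow C\big(\bar J;W^2_2(U)\big), \label{trace}
\end{align}
see \cite[Chapter~1, Theorems 3.1 and 9.6]{lm}.

\subsection{An Estimate for the Length}

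We identify $\R^2$ with $\mathbb{C}$ and write the unit tangent of a curve as
$e^{i\theta}$ with a continuous function $\theta$. Then $n=ie^{i\theta}$ and
$\kappa=\partial_s\theta$, and \eqref{angle} says that $\cos\theta=\cos\alpha$
at both endpoints. In particular, $|\sin\theta|=\sin\alpha$ and
$|\cot\theta|=|\cot\alpha|$ there.

\begin{lemma}\label{length}
If a regular curve $g\in W^2_2(I;\R^2)$ satisfies \eqref{line} and
\eqref{angle}, then $\mathcal{L}[g]\,K[g]\geq\sin^2\alpha$. In particular,
$K[g]>0$.
\end{lemma}

\begin{proof}
By \eqref{line} and Rolle's theorem, $\sin\theta$ vanishes somewhere on the
curve. Hence
$\sin\alpha\leq\int|\partial_s\sin\theta|\dd s\leq\int|\kappa|\dd s
\leq(\mathcal{L}[g]\,K[g])^{1/2}$.
\end{proof}

\subsection{Estimates for the Linear Equation}

Let $\ell>0$. We denote the norm of $L_p(0,\ell)$ by $\|\cdot\|_p$ and put
$\|\cdot\|_*:=\|\cdot\|_2+\|\cdot\|_\infty$. For $k\geq1$ let
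$\omega_k:=k\pi/\ell$, and let $h_k$ be the coefficients of $h\in L_2(0,\ell)$
in the orthonormal basis $e_k(x):=\sqrt{2/\ell}\,\sin(\omega_kx)$. For
$j=0,\dots,4$ let $D^j$ be the space of all $h$ with
$\sum_k\omega_k^{2j}h_k^2<\infty$. It consists of those $h\in W^j_2(0,\ell)$
whose derivatives of even order less than $j$, including order zero, vanish at
$0$ and $\ell$, and the sum equals $\|\partial_x^jh\|_2^2$. For $h\in L_2(0,\ell)$
the function
\[
S(r)h:=\sum_{k\geq1}e^{-r\omega_k^4}h_ke_k
\]
is smooth on $(0,\infty)\times[0,\ell]$ and solves $u_r+u_{xxxx}=0$ with
$u=u_{xx}=0$ at $0$ and $\ell$.

\begin{lemma}\label{linear}
For $0<r\leq1$ and $h\in D^j$ we have, with $C$ independent of $\ell$,
\begin{align}
\|\partial_xS(r)h\|_2&\leq Cr^{-(1-j)/4}\|\partial_x^jh\|_2 &&(j=0,1),
\label{lin1}\\
\|\partial_x^3S(r)h\|_*&\leq Cr^{-(7-2j)/8}\|\partial_x^jh\|_2 &&(j=0,1,2,3).
\label{lin3}
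\end{align}
\end{lemma}

\begin{proof}
Let $j\leq q\leq3$. The functions $\omega_k^{-q}\partial_x^qe_k$ are orthonormal
and bounded by $\sqrt{2/\ell}$, and
$\omega^{2(q-j)}e^{-2r\omega^4}\leq Cr^{-(q-j)/2}e^{-r\omega^4}$ for $\omega>0$.
Parseval's identity and the Cauchy--Schwarz inequality give, respectively,
\begin{align*}
\|\partial_x^qS(r)h\|_2^2&\leq Cr^{-(q-j)/2}\|\partial_x^jh\|_2^2,\\
\|\partial_x^qS(r)h\|_\infty^2&\leq Cr^{-(q-j)/2}\|\partial_x^jh\|_2^2\cdot
\frac\pi\ell\sum_{k\geq1}e^{-r\omega_k^4}.
\end{align*}
The last factor is a lower Riemann sum for
$\int_0^\infty e^{-r\omega^4}\dd\omega=Cr^{-1/4}$. Now take $q=1$ and $q=3$.
\end{proof}

\section{Construction of Solutions from the Tangent Angle}\label{const}

\subsection{The Equation for the Tangent Angle}

Let $\ell>0$, and let $\theta_0\in W^3_2(0,\ell)$ satisfy
\begin{align}
\|\theta_0'\|_2=1,\qquad\quad
\cos\theta_0=\cos\alpha\ \text{ and }\ \theta_0''=0\quad\text{at }x\in\{0,\ell\}.
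\label{data}
\end{align}
For $\theta\in C^3([0,\ell])$ we define a number $m=m[\theta]$ and a function
$\lambda=\lambda[\theta]$ by
\begin{align}
\lambda_x+\theta_x\theta_{xxx}=m\quad\text{in }[0,\ell],\qquad\quad
\lambda=\theta_{xxx}\cot\theta_0\quad\text{at }x\in\{0,\ell\}. \label{lambda}
\end{align}
We look for a solution $\theta(r,x)$ of
\begin{equation}\label{pde}
\begin{aligned}
\theta_r+\theta_{xxxx}&=N[\theta]:=\lambda[\theta]\,\theta_x
 &&\text{in }(0,\delta)\times(0,\ell),\\
\theta&=\theta_0,\quad\theta_{xx}=0 &&\text{at }x\in\{0,\ell\},\\
\theta&=\theta_0 &&\text{at }r=0 .
\end{aligned}
\end{equation}
In Subsection~\ref{curve}, $r$ will be a rescaled time, $\lambda$ a rescaled
tangential velocity, and $m$ the logarithmic derivative of the length. The
first condition in \eqref{lambda} keeps the parametrization proportional to arc
length, and the second keeps the endpoints on the line.

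The solution of \eqref{lambda} is
\begin{align*}
\ell m&=\big[\theta_{xxx}\cot\theta_0\big]_{x=0}^{x=\ell}
 +\int_0^\ell\theta_x\theta_{xxx}\dd x,\\
\lambda(x)&=\theta_{xxx}(0)\cot\theta_0(0)+mx-\int_0^x\theta_x\theta_{xxx}\dd x'.
\end{align*}
Hence, by the Cauchy--Schwarz inequality and with $C$ independent of $\ell$,
\begin{align}
\ell\,|m[\theta]|+\|\lambda[\theta]\|_\infty
 &\leq C(1+\|\theta_x\|_2)\|\theta_{xxx}\|_*, \label{bound}\\
\|\lambda[\theta]-\lambda[\eta]\|_\infty
 &\leq C(1+\|\theta_x\|_2)\|\theta_{xxx}-\eta_{xxx}\|_*
 +C\|\theta_x-\eta_x\|_2\|\eta_{xxx}\|_* . \label{diff}
\end{align}

\subsection{Existence on a Uniform Time Interval}

\begin{proposition}\label{exist}
There is a $\delta\in(0,1]$, depending only on $\alpha$, such that for all
$\ell>0$ and all $\theta_0\in W^3_2(0,\ell)$ with \eqref{data}, problem
\eqref{pde} has a solution
$\theta\in\E((0,\delta),(0,\ell))\cap C((0,\delta];C^3([0,\ell]))$ with
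\begin{align}
\ell\int_0^\delta|m|\dd r\leq C\qquad\text{and}\qquad
|m|+\|\lambda\|_\infty\in L_2(0,\delta). \label{mbound}
\end{align}
\end{proposition}

\begin{proof}
We first solve an integral equation, with bounds that involve only
$\|\theta_0'\|_2$. The third derivative of $\theta_0$ is used afterwards, to
improve the regularity at $r=0$.

\step{1}{The contraction}
Let $p$ be the affine function which agrees with $\theta_0$ at $0$ and $\ell$.
Then $u_0:=\theta_0-p$ lies in $D^3$. Since $p'$ is the mean value of
$\theta_0'$, we have $\|p'\|_2^2+\|u_0'\|_2^2=1$. For $\delta\leq1$ and
$\theta\in X:=C((0,\delta];C^3([0,\ell]))$ set
\[
\nrm{\theta}:=\sup_{0<r\leq\delta}
\Big(\|\theta_x(r)\|_2+r^{5/8}\|\theta_{xxx}(r)\|_*\Big),
\]
and, if this is finite,
\[
\Phi(\theta)(r):=p+S(r)u_0+\int_0^rS(r-\rho)N[\theta(\rho)]\dd\rho .
\]
By Lemma~\ref{linear} with $j=1$ there is an absolute constant $M$ with
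$\nrm{\Phi(0)}\leq M/2$. Let $\theta,\eta\in X$ with
$\nrm{\theta},\nrm{\eta}\leq M$. Writing
$N[\theta]-N[\eta]=(\lambda[\theta]-\lambda[\eta])\theta_x
+\lambda[\eta](\theta_x-\eta_x)$, we get from \eqref{bound} and \eqref{diff}
\[
\|N[\theta(\rho)]-N[\eta(\rho)]\|_2\leq C\rho^{-5/8}\nrm{\theta-\eta}.
\]
Lemma~\ref{linear} with $j=0$ and the substitution $\rho=r\xi$ now give
\begin{align*}
\nrm{\Phi(\theta)-\Phi(\eta)}
&\leq C\nrm{\theta-\eta}\sup_{0<r\leq\delta}\int_0^r
 \Big((r-\rho)^{-1/4}+r^{5/8}(r-\rho)^{-7/8}\Big)\rho^{-5/8}\dd\rho\\
&\leq C\delta^{1/8}\nrm{\theta-\eta}.
\end{align*}
The same bounds with $\eta=0$ show that the integral in $\Phi(\theta)$ converges
in $C^3([0,\ell])$. It is continuous in $r>0$, by the same substitution and
dominated convergence.

Fix $\delta=\delta(\alpha)$ with $C\delta^{1/8}\leq\frac12$. Taking $\eta=0$, we
find $\nrm{\Phi(\theta)}\leq M$. So $\Phi$ is a contraction of the set
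\[
\big\{\theta\in X:\ \nrm{\theta}\leq M,\ \theta=p\text{ at }x\in\{0,\ell\}\big\},
\]
which contains $\Phi(0)$ and is complete for the metric $\nrm{\theta-\eta}$. Let
$\theta$ be the fixed point. By \eqref{bound} we have
$\ell|m|\leq Cr^{-5/8}$, which gives the first part of \eqref{mbound}.

\step{2}{Regularity up to the initial time}
Let $y(r):=\|\theta_{xxx}(r)\|_*$. Since $\|\theta_x\|_2\leq M$, estimate
\eqref{bound} gives
\begin{align}
\ell|m|+\|\lambda\|_\infty+\|N[\theta]\|_2\leq Cy . \label{tame}
\end{align}
We apply \eqref{lin3} to the identity $\theta=\Phi(\theta)$, this time with
$j=3$ for $u_0$:
\[
y(r)\leq C\|\theta_0'''\|_2\,r^{-1/8}+C\int_0^r(r-\rho)^{-7/8}y(\rho)\dd\rho .
\]
Inserting $y(\rho)\leq M\rho^{-5/8}$ on the right gives $y(r)=O(r^{-1/2})$, and
inserting this gives $y(r)=O(r^{-3/8})$. Hence $y\in L_2(0,\delta)$. By
\eqref{tame}, the second part of \eqref{mbound} holds and
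$N:=N[\theta]\in L_2((0,\delta);L_2(0,\ell))$.

The sine coefficients of $u:=\theta-p$ satisfy $u_k'+\omega_k^4u_k=N_k$ and
$u_k(0)=(u_0)_k$. Squaring this equation, integrating, and summing over $k$, we
obtain
\[
\sum_k\int_0^\delta\big(|u_k'|^2+\omega_k^8u_k^2\big)\dd r
\leq\|u_0''\|_2^2+\int_0^\delta\|N\|_2^2\dd r<\infty .
\]
Thus $u\in W^1_2((0,\delta);L_2(0,\ell))\cap L_2((0,\delta);D^4)$, and $\theta$
solves \eqref{pde}. Since $\theta\in X$, the boundary conditions hold for
every $r\in(0,\delta]$.
\end{proof}

\subsection{From the Tangent Angle to the Curve}\label{curve}

\begin{proof}[Proof of Theorem~\ref{lifespan}]
We normalize $g$, apply Proposition~\ref{exist} to its tangent angle, and
integrate the resulting velocity in time.

\step{1}{Normalization}
If $\tilde f$ solves \eqref{flow}--\eqref{noflux} on $[0,c)$ with
$\tilde f(0)=\beta g$, where $\beta>0$, then $\beta^{-1}\tilde f(\beta^4t)$ is a
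solution on $[0,c\beta^{-4})$ which starts at $g$. Since
$K[\beta g]=K[g]/\beta$, the choice $\beta=K[g]$ reduces the theorem to the case
$K[g]=1$. Then $\ell:=\mathcal{L}[g]\geq\sin^2\alpha$ by Lemma~\ref{length}.

The arc length function $\psi(\sigma):=\int_0^\sigma|g'|$ is of class $W^4_2$
and has a positive derivative on $\bar I$, so its inverse is also of class
$W^4_2$. By the chain rule, composition with $\psi$ is an isomorphism from
$W^j_2(0,\ell)$ to $W^j_2(I)$ for $j=0$ and $j=4$. Thus
$\gamma_0:=g\circ\psi^{-1}$ satisfies $\gamma_0'=e^{i\theta_0}$ for some
$\theta_0\in W^3_2(0,\ell)$, and \eqref{data} follows from $K[g]=1$,
\eqref{angle}, and \eqref{noflux}. Let $\delta$, $\theta$, $m$, and $\lambda$ be
as in Proposition~\ref{exist}.

\step{2}{Definition of the curves}
For $0\leq r\leq\delta$ put
\[
a(r):=\exp\int_0^rm\dd\rho,\qquad
w:=a\,(\lambda-i\theta_{xxx})e^{i\theta},\qquad
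\gamma(r):=\gamma_0+\int_0^rw\dd\rho .
\]
By \eqref{mbound} and $\ell\geq\sin^2\alpha$ we have $C^{-1}\leq a\leq C$.
Equations \eqref{lambda} and \eqref{pde} give
\[
w_x=a\big(\lambda_x+\theta_x\theta_{xxx}
 +i(\lambda\theta_x-\theta_{xxxx})\big)e^{i\theta}
=a\,(m+i\theta_r)e^{i\theta}=\partial_r\big(ae^{i\theta}\big).
\]
Together with \eqref{mbound}, this shows that
$w\in L_2((0,\delta);W^1_2(0,\ell))$, and integration in $r$ yields
\begin{align}
\gamma_x=ae^{i\theta}\qquad\text{for all }r\in[0,\delta]. \label{tangent}
\end{align}
In particular, every $\gamma(r)$ is regular. By \eqref{trace}, $\theta_x$ is
bounded on $[0,\delta]\times[0,\ell]$. Hence
$\gamma_{xxxx}=a(i\theta_{xxx}-3\theta_x\theta_{xx}-i\theta_x^3)e^{i\theta}$ is
square integrable, as are the lower derivatives and $\gamma_r=w$. So
$\gamma\in\E((0,\delta),(0,\ell))$.

The function $t(r):=\int_0^ra^4\dd\rho$ is a $C^1$-diffeomorphism from
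$[0,\delta]$ to $[0,t(\delta)]$, and $t(\delta)\geq C^{-4}\delta=:c$, which
depends only on $\alpha$. Define
\[
f(t(r),\sigma):=\gamma(r,\psi(\sigma)).
\]
Then $f\in\E((0,c),I)$, every $f(t)$ is regular, and $f(0)=g$.

\step{3}{Verification of the equations}
By \eqref{tangent} we have $\partial_s=a^{-1}\partial_x$, $n=ie^{i\theta}$, and
$\kappa=a^{-1}\theta_x$. Therefore
\[
V=\langle a^{-4}w,ie^{i\theta}\rangle=-a^{-3}\theta_{xxx}=-\partial_{ss}\kappa ,
\]
which is \eqref{flow}. At the endpoints, $\theta=\theta_0$ gives \eqref{angle},
and $\theta_{xx}=0$ gives \eqref{noflux}. Finally, \eqref{lambda} shows that
\[
\operatorname{Im}w=a\,(\lambda\sin\theta_0-\theta_{xxx}\cos\theta_0)=0
\qquad\text{at }x\in\{0,\ell\}.
\]
So the endpoints stay on the real axis, and \eqref{line} holds.
\end{proof}

\section{The Proof of the Blow-up Criterion}\label{main}

\begin{proof}[Proof of Theorem~\ref{blowup}]
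Let $f$ be a maximal solution with initial curve $f_0$ and $T_{max}<\infty$, and
let $c$ be the constant of Theorem~\ref{lifespan}.

\step{1}{Restarting at almost every time}
For almost every $t_0\in(0,T_{max})$, the regular curve $g:=f(t_0)$ belongs to
$W^4_2(I;\R^2)$ and satisfies \eqref{line}--\eqref{noflux}. For such a $t_0$,
let $\tilde f$ be the solution from Theorem~\ref{lifespan}, defined on $[0,T)$
with $T=c\,K[f(t_0)]^{-4}$, and set
\[
F(t):=\begin{cases}
f(t)&\text{for }0\leq t\leq t_0,\\
\tilde f(t-t_0)&\text{for }t_0<t<t_0+T.
\end{cases}
\]
The two pieces agree at $t_0$ as parametrized curves, so the weak time
derivative of $F$ is obtained piecewise. As the weight $t^{1-\mu}$ is bounded on
$[t_0,t_0+T]$, the map $F$ has the regularity required in
Definition~\ref{strong}. It is therefore a strong solution on $[0,t_0+T)$ with
initial curve $f_0$. Maximality gives $t_0+T\leq T_{max}$, which is
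\eqref{rate} at $t=t_0$.

\step{2}{Passing to all times}
By \eqref{trace}, $f$ is continuous from $(0,T_{max})$ to $W^2_2(I;\R^2)$. Since
$W^2_2(I)\hookrightarrow C^1(\bar I)$, the functional
\[
K[g]=\int_I\frac{\det(g',g'')^2}{|g'|^5}\dd\sigma
\]
is continuous on the set of regular curves in $W^2_2(I;\R^2)$. Hence
$t\mapsto K[f(t)]$ is continuous, and \eqref{rate} holds for every
$t\in(0,T_{max})$. Consequently,
\[
\|\kappa[f(t)]\|_{L_2(0,\mathcal{L}[f(t)])}
\geq\Big(\frac{c}{T_{max}-t}\Big)^{1/8}\longrightarrow\infty
\qquad\text{as }t\to T_{max}. \qedhere
\]
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{abshort}
H.~Abels and J.~Butz.
\newblock Short time existence for the curve diffusion flow with a contact angle.
\newblock {\em J. Differential Equations}, 268(1):318--352, 2019.

\bibitem{ab}
H.~Abels and J.~Butz.
\newblock A blow-up criterion for the curve diffusion flow with a contact angle.
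\newblock {\em SIAM J. Math. Anal.}, 52(3), 2020.
\newblock Theorem numbers refer to the preprint arXiv 1810.07257.

\bibitem{cg}
Q.~Cheng and S.~Guo.
\newblock Length-constrained curve diffusion flow for open curves with
endpoints on two intersecting lines.
\newblock {\em Preprint arXiv 2606.01484}, 2026.

\bibitem{chou}
K.-S. Chou.
\newblock A blow-up criterion for the curve shortening flow by surface diffusion.
\newblock {\em Hokkaido Math. J.}, 32(1):1--19, 2003.

\bibitem{dks}
G.~Dziuk, E.~Kuwert, and R.~Sch\"atzle.
\newblock Evolution of elastic curves in $\mathbb{R}^n$: existence and computation.
\newblock {\em SIAM J. Math. Anal.}, 33(5):1228--1245, 2002.

\bibitem{fk}
H.~Fujita and T.~Kato.
\newblock On the Navier--Stokes initial value problem.~I.
\newblock {\em Arch. Rational Mech. Anal.}, 16:269--315, 1964.

\bibitem{gmsw}
J.-S. Guo, H.~Matano, M.~Shimojo, and C.-H. Wu.
\newblock On a free boundary problem for the curvature flow with driving force.
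\newblock {\em Arch. Ration. Mech. Anal.}, 219:1207--1272, 2016.

\bibitem{hls}
T.~Y. Hou, J.~S. Lowengrub, and M.~J. Shelley.
\newblock Removing the stiffness from interfacial flows with surface tension.
\newblock {\em J. Comput. Phys.}, 114(2):312--338, 1994.

\bibitem{kagaya}
T.~Kagaya.
\newblock Global stability of traveling waves for an area preserving curvature
flow with contact angle condition.
\newblock {\em Preprint arXiv 1909.10150}, 2019.

\bibitem{kk}
T.~Kagaya and Y.~Kohsaka.
\newblock Existence of non-convex traveling waves for surface diffusion of
curves with constant contact angles.
\newblock {\em Preprint arXiv 1810.02049}, 2018.

\bibitem{leray}
J.~Leray.
\newblock Sur le mouvement d'un liquide visqueux emplissant l'espace.
\newblock {\em Acta Math.}, 63:193--248, 1934.

\bibitem{lm}
J.-L. Lions and E.~Magenes.
\newblock {\em Non-homogeneous boundary value problems and applications. Vol.~I}.
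\newblock Springer-Verlag, New York--Heidelberg, 1972.

\bibitem{mullins}
W.~W. Mullins.
\newblock Theory of thermal grooving.
\newblock {\em J. Appl. Phys.}, 28(3):333--339, 1957.

\bibitem{ww}
G.~Wheeler and V.-M. Wheeler.
\newblock Curve diffusion and straightening flows on parallel lines.
\newblock {\em Preprint arXiv 1703.10711}, 2017.

\end{thebibliography}

\end{document}
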